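\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Formal loops, Sabinin algebras and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: primary 17D99, secondary 20N05, 22E60.}

\begin{abstract}
We give a short and self-contained proof of the theorem of Mostovoy and
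P\'erez-Izquierdo that, in characteristic zero, formal loops, irreducible
cocommutative non-associative bialgebras and Sabinin algebras form
equivalent categories.

A Sabinin algebra is integrated one degree at a time. At each step the
Sabinin identities say that the error in the brackets is a closed
polynomial 2-form, and the Poincar\'e lemma supplies the correction. The
uniqueness of this correction takes care of the morphisms. Enveloping
algebras and the Poincar\'e--Birkhoff--Witt theorem for Sabinin algebras
appear as consequences. We also include the comparison of the primitive
operations with those of Mikheev and Sabinin.
\end{abstract}

\maketitle

\section{Introduction}

Over a field of characteristic zero, a formal group carries the same
information as its Lie algebra and as its Hopf algebra of distributions.
Both statements survive the loss of associativity. Formal groups then
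become formal loops, and the tangent objects are the algebras introduced by
Sabinin and Mikheev \cite{SM87}, which have two infinite families of
operations: the brackets and the multioperator. Shestakov and Umirbaev
\cite{SU02} found such operations on the primitive elements of any
bialgebra, and P\'erez-Izquierdo \cite{Pe07} constructed enveloping
algebras for Sabinin algebras. The picture was completed by Mostovoy and
P\'erez-Izquierdo \cite{MP10}, who proved that the functors
\[
\{\text{formal loops}\}\longrightarrow
\{\text{irreducible cocommutative bialgebras}\}\longrightarrow
\{\text{Sabinin algebras}\},
\]
given by distributions and by primitive elements with the original
Shestakov--Umirbaev operations, are equivalences of categories. A survey
can be found in \cite{MPS14a}.

The difficulty lies in the second functor. In \cite[Theorem 4.5]{MP10} a
bialgebra with prescribed brackets is taken from \cite{Pe07}, where it
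rests on a Poincar\'e--Birkhoff--Witt theorem for Sabinin algebras. Its
product is then deformed so as to correct the multioperator without
disturbing the brackets. Finally, morphisms are extended by means of a
presentation of the bialgebra by generators and relations. Another route to
the existence statement realizes the brackets on a complement to a
subalgebra in a Lie algebra, and applies the classical
Poincar\'e--Birkhoff--Witt theorem to this Lie envelope; see
\cite{MPS14b,Pe18}.

Our purpose is to prove the theorem, for spaces of any dimension, without
any of these constructions. The Taylor coefficients of a formal loop are
subject to no relations, so a term $D$ of degree $n$ can be added at will.
This leaves the operations with fewer than $n$ arguments as they were, and
changes those with $n$ arguments by a simple linear expression in $D$. For
the brackets this expression is an exterior derivative. Now suppose that a
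loop reproduces the operations of a given Sabinin algebra with fewer than
$n$ arguments. The loop has a Sabinin algebra of its own, and when the
identities of the two structures are subtracted, all the non-linear terms
cancel. What is left says that the discrepancy in the next bracket is a
closed 2-form, so a suitable $D$ removes it. In normal coordinates $D$ is
unique, and this shows that morphisms of Sabinin algebras are homomorphisms
of loops.

Building a formal multiplication by successive corrections is Lazard's
method \cite{La55}. For loops, the closest precedent that we know is the
work of Hofmann and Strambach \cite{HS86}, where the commutator and the
associator are prescribed by a choice of the quadratic and cubic terms.
Other axioms for Sabinin algebras are given in \cite{MPS14b} and by
Weingart \cite{We16}. We have not been able to consult the latter paper,
and we claim no novelty for the parametrization in
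Corollary~\ref{cor:normal}. What we offer as new is the proof in
Section~\ref{sec:main}.

Sections~\ref{sec:loops} and~\ref{sec:prim} set up the two functors. Their
results are known from \cite{SU02,MP10}, and are proved here in full so
that nothing is borrowed but the definitions. Section~\ref{sec:main}
contains the proof of the equivalence and its consequences. In
Section~\ref{sec:MS} we recover the comparison made in \cite{MP10}: the
brackets agree with those of Mikheev and Sabinin, and the multioperators
do not.

\section{Formal loops and their bialgebras}\label{sec:loops}

The ground field $k$ has characteristic zero, and coalgebras are
coassociative, cocommutative and counital. A \emph{bialgebra} is a
coalgebra $W$ with a unital, possibly non-associative, product for which
$\Delta$ and $\epsilon$ are homomorphisms of unital algebras. This product
is always written with a dot, and $x^{\cdot n}$ is the left-normed power
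$((x\cdot x)\cdots)\cdot x$. Let
\[
\delta_n=(\Id-1\,\epsilon)^{\otimes n}\circ\Delta^{(n)}\colon W\to W^{\otimes n}
\]
be the reduced iterated coproduct. The bialgebra is \emph{irreducible} if
it is the union of the subspaces $W_n=\ker\delta_{n+1}$. These form the
coradical filtration, so this is the usual notion \cite[Chapter 2]{Ab80}.

\subsection{Formal maps}

Let $k[V]=\bigoplus k[V]_n$ be the symmetric algebra of a vector space $V$,
with the product written as juxtaposition and with the coproduct for which
$V$ is primitive. Let $\pi\colon k[V]\to V$ be the projection. The powers
$x^n$, $x\in V$, span $k[V]_n$. We shall often define and compare linear
maps on $k[V]_n$ by their values on powers, polarization being understood.

\begin{lemma}\label{lem:cofree}
The rule $h\mapsto\pi h$ is a bijection from coalgebra morphisms
$k[U]\to k[V]$ to linear maps $\theta\colon k[U]\to V$ with $\theta(1)=0$.
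Its inverse sends $\theta$ to
\[
\theta'\colon\mu\mapsto\epsilon(\mu)1+\sum_{r\geq1}\frac1{r!}\sum
\theta(\mu_{(1)})\cdots\theta(\mu_{(r)}).
\]
\end{lemma}

\begin{proof}
The map $\theta'$ is the exponential of $\theta$ in the commutative
convolution algebra $\Hom(k[U],k[V])$, and $\pi\theta'=\theta$.
Exponentiating $\Delta\theta=\theta\otimes1+1\otimes\theta$ gives
$\Delta\theta'=(\theta'\otimes\theta')\Delta$. Conversely, evaluation on
powers shows that $\pi'=\Id$. A coalgebra morphism $h$ sends $1$ to the
only group-like element $1$, and $h=\pi'h=(\pi h)'$.
\end{proof}

\subsection{Formal loops}

\begin{definition}
A formal loop on $V$ is a linear map $F\colon k[V]\otimes k[V]\to V$ with
$F(\mu,1)=F(1,\mu)=\pi(\mu)$. It is normal if $F(x^i,x)=0$ for all $x\in V$
and $i\geq1$. A homomorphism from $F$ to a formal loop $G$ on $V'$ is a
linear map $\theta\colon k[V]\to V'$ with $\theta(1)=0$ and
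$\theta F'=G(\theta'\otimes\theta')$.
\end{definition}

The corresponding power series is
$F(\bx,\by)=\sum F(\bx^i,\by^j)/i!\,j!$. Note that the restrictions of $F$
to the spaces $k[V]_i\otimes k[V]_j$ with $i,j\geq1$ are arbitrary. The
\emph{degree} of such a component is $i+j$.

Since $k[V]\otimes k[V]=k[V\oplus V]$, Lemma~\ref{lem:cofree} identifies
formal loops on $V$ with bialgebra products on the coalgebra $k[V]$ having
unit $1$, and homomorphisms of loops with homomorphisms of bialgebras. The
bialgebra of $F$, its \emph{bialgebra of distributions} $k[F]$, is
irreducible and has the product
\begin{equation}\label{eq:product}
\mu\cdot\nu=F'(\mu,\nu)=\epsilon(\mu)\epsilon(\nu)1+\sum_{r\geq1}\frac1{r!}\sum
F(\mu_{(1)},\nu_{(1)})\cdots F(\mu_{(r)},\nu_{(r)}).
\end{equation}
Let $\mu\otimes\nu$ be homogeneous of degree $n\geq1$. As $F(1,1)=0$, each
factor in a non-zero term of \eqref{eq:product} uses up a positive part of
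this degree. This has two consequences:
\begin{itemize}
\item[(a)] the terms with $r\geq2$ involve $F$ only in degrees less than $n$;
\item[(b)] the sum stops at $r=n$, and the last term, which involves only
the linear part $\bx+\by$ of $F$, equals $\mu\nu$. Thus
$\mu\cdot\nu-\mu\nu$ has degree less than $n$.
\end{itemize}

\subsection{Normal coordinates}

The coalgebra isomorphism in the next statement is the one of
\cite[Theorem 3.2]{SU02}, in symmetrized form.

\begin{proposition}\label{prop:normal}
Let $W$ be an irreducible bialgebra and $V=\Prim W$. The map
$e\colon k[V]\to W$, $x^n\mapsto x^{\cdot n}$, is an isomorphism of
bialgebras $k[F]\cong W$ for a normal formal loop $F$ on $V$. In
particular, $F\mapsto k[F]$ is an equivalence between the categories of
formal loops and of irreducible bialgebras.
\end{proposition}

\begin{proof}
We have $W_0=k1$. If $w\in W_n$ with $n\geq1$, then $\delta_n(w)$ is a
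symmetric tensor in $(\ker\epsilon)^{\otimes n}$. Applying $\delta_2$ to
any of its factors gives $\delta_{n+1}(w)=0$, so it lies in
$V^{\otimes n}$. Hence $\delta_n$ embeds $W_n/W_{n-1}$ into the space of
symmetric tensors in $V^{\otimes n}$.

For primitive $x$, induction gives
$\Delta(x^{\cdot n})=\sum_i\binom ni x^{\cdot i}\otimes x^{\cdot(n-i)}$.
Therefore $e$ is a coalgebra morphism, $e(x^n)\in W_n$ and
$\delta_ne(x^n)=n!\,x^{\otimes n}$. So $\delta_ne$ maps $k[V]_n$
isomorphically onto the symmetric tensors. It follows that $e$ induces
isomorphisms $k[V]_n\cong W_n/W_{n-1}$, and is bijective. The product
transported from $W$ to $k[V]$ satisfies $x^i\cdot x=x^{i+1}$. Applying
$\pi$, we see that its formal loop is normal.
\end{proof}

\section{Primitive elements and Sabinin algebras}\label{sec:prim}

\subsection{Sabinin algebras}

An underlined letter denotes a finite, possibly empty, sequence of vectors.
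The notation $\sum\uu_{(1)}\otimes\uu_{(2)}$ refers to the sum over all
ways of splitting $\uu$ into a subsequence and its complement.

\begin{definition}
A Sabinin algebra is a vector space $V$ with multilinear brackets
$\langle x_1,\dots,x_m;y,z\rangle\in V$ for $m\geq0$, and with linear maps
$\Phi\colon k[V]_i\otimes k[V]_j\to V$ for $i\geq1$, $j\geq2$ (the
multioperator), such that
\begin{gather}
\langle\uu;y,z\rangle+\langle\uu;z,y\rangle=0,\tag{S1}\\
\langle\uu,a,b,\uv;y,z\rangle-\langle\uu,b,a,\uv;y,z\rangle
+\sum\langle\uu_{(1)},\langle\uu_{(2)};a,b\rangle,\uv;y,z\rangle=0,\tag{S2}\\
\mathop{\circlearrowleft}\limits_{x,y,z}\Bigl(\langle\uu,x;y,z\rangle
+\sum\langle\uu_{(1)};\langle\uu_{(2)};y,z\rangle,x\rangle\Bigr)=0,\tag{S3}
\end{gather}
where $\circlearrowleft$ is the cyclic sum. Morphisms are linear maps that
preserve all the operations.
\end{definition}

The \emph{weight} of an operation is the number of its arguments, that is,
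$m+2$ or $i+j$. Observe that in an instance of (S2) or (S3) with $n$
variables, the composite terms contain only brackets of weight less than
$n$.

\subsection{The Shestakov--Umirbaev operations}

\begin{lemma}\label{lem:division}
Let $W$ be a bialgebra and $\phi\colon k[U]\to W$ a coalgebra morphism with
$\phi(1)=1$. For every linear map $E\colon k[U]\to W$ there is a unique
linear map $P\colon k[U]\to W$ such that
\[
E(c)=\sum\phi(c_{(1)})\cdot P(c_{(2)}).
\]
If $\Delta E=(E\otimes\phi+\phi\otimes E)\Delta$, the values of $P$ are
primitive.
\end{lemma}

\begin{proof}
The right-hand side is $P(c)$ plus terms that involve $P$ in smaller
degrees, whence the first claim. Under the additional hypothesis, both
$Q=\Delta P$ and $Q=P\otimes1+1\otimes P$ satisfy
$\Delta E(c)=\sum\Delta\phi(c_{(1)})\cdot Q(c_{(2)})$. They are equal by
the first claim applied to $W\otimes W$.
\end{proof}

Let $W$ be irreducible and $V=\Prim W$. By Proposition~\ref{prop:normal},
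the coalgebras $W$ and $W\otimes W$ are of the form $k[U]$. For $y,z\in V$
and $u,v\in W$ we may therefore define $\langle u;y,z\rangle$ and
$p(u,v,z)$ by
\begin{align}
(u\cdot z)\cdot y-(u\cdot y)\cdot z&=\sum u_{(1)}\cdot\langle u_{(2)};y,z\rangle,
\label{eq:bracket}\\
(u\cdot v)\cdot z-u\cdot(v\cdot z)&=\sum(u_{(1)}\cdot v_{(1)})\cdot p(u_{(2)},v_{(2)},z).
\label{eq:p}
\end{align}
Both elements are primitive. Indeed, the right multiplication $R_z$ by a
primitive element is a coderivation of $W$. Hence $[R_y,R_z]$ satisfies the
last hypothesis of the lemma with $\phi=\Id$, while $R_z\phi$ and
$\phi(\Id\otimes R_z)$ satisfy it when $\phi$ is the product of $W$. The
operations on $V$ are
\[
\langle x_1,\dots,x_m;y,z\rangle=\langle((x_1\cdot x_2)\cdots)\cdot x_m;y,z\rangle,
\qquad
\Phi(x^i;y^j)=p(x^{\cdot i},y^{\cdot(j-1)},y),
\]
the empty product being $1$. Forming the left-normed product takes the
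splittings of a sequence to the coproduct of $W$. So the recursions
\eqref{eq:bracket} and \eqref{eq:p} express each of these operations, and
also $p$ on left-normed products, as a multilinear non-associative
polynomial in its arguments that does not depend on $W$. In particular,
homomorphisms preserve them.

These are exactly the operations of \cite{SU02,MP10}. Polarizing $\Phi$
gives the average of $p$ over $S_i\times S_j$ that is used there. As for
the brackets, the uniqueness in Lemma~\ref{lem:division} gives
\begin{equation}\label{eq:pzero}
p(u,1,z)=p(1,v,z)=0.
\end{equation}
Thus for $v=y$ the right-hand side of \eqref{eq:p} is
$\sum u_{(1)}\cdot p(u_{(2)},y,z)$, and antisymmetrization in $y,z$ yields
the usual formula
$\langle u;y,z\rangle=-p(u,y,z)+p(u,z,y)-\epsilon(u)[y,z]$.

\begin{proposition}[\cite{SU02}]\label{prop:sabinin}
With these operations $\Prim W$ is a Sabinin algebra.
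\end{proposition}

\begin{proof}
In this proof unbracketed products are left-normed. The identity (S1) is
clear. By \eqref{eq:bracket},
\[
u\cdot a\cdot b-u\cdot b\cdot a+\sum u_{(1)}\cdot\langle u_{(2)};a,b\rangle=0.
\]
Multiply this on the right by the terms of $\uv$, one after another, and
apply $\langle\,-\,;y,z\rangle$. The result is (S2).

For (S3), apply \eqref{eq:bracket} to $u\cdot x$, and also multiply
\eqref{eq:bracket} on the right by $x$:
\begin{align*}
u\cdot x\cdot z\cdot y-u\cdot x\cdot y\cdot z
&=\sum u_{(1)}\cdot\langle u_{(2)}\cdot x;y,z\rangle
+\sum u_{(1)}\cdot x\cdot\langle u_{(2)};y,z\rangle,\\
u\cdot z\cdot y\cdot x-u\cdot y\cdot z\cdot x
&=\sum u_{(1)}\cdot\langle u_{(2)};y,z\rangle\cdot x.
\end{align*}
The left-hand sides have the same cyclic sum. By \eqref{eq:bracket} once
more, the difference of the right-hand sides is
\[
\sum u_{(1)}\cdot\langle u_{(2)}\cdot x;y,z\rangle
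+\sum u_{(1)}\cdot\langle u_{(2)};\langle u_{(3)};y,z\rangle,x\rangle.
\]
Hence the left-hand side $J(u)$ of (S3), which makes sense for all
$u\in W$, satisfies $\sum u_{(1)}\cdot J(u_{(2)})=0$. By
Lemma~\ref{lem:division}, $J=0$.
\end{proof}

\section{Integration of Sabinin algebras}\label{sec:main}

\subsection{The highest term of an operation}

Let $F$ and $G$ be formal loops on $V$ and $V'$, and let $f\colon V\to V'$
be a linear map. We also write $f$ for the induced map $k[V]\to k[V']$,
which respects the symmetric product and the coproduct. The \emph{defect}
of a non-associative polynomial $\omega$ at $x_1,\dots,x_m\in V$ is
\[
f\bigl(\omega(x_1,\dots,x_m)\bigr)-\omega(fx_1,\dots,fx_m),
\]
where $\omega$ is evaluated first in $k[F]$ and then in $k[G]$.

\begin{lemma}\label{lem:top}
Suppose that $D=fF-G(f\otimes f)$ vanishes in degrees less than $n$, where
$n\geq2$. Then the operations of weight less than $n$ have zero defect, and
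those of weight $n$ have the following defects:
\begin{align*}
\langle x_1,\dots,x_{n-2};y,z\rangle&:\quad D(\mu z,y)-D(\mu y,z),
\qquad\text{where }\mu=x_1\cdots x_{n-2},\\
\Phi(x^i;y^j)&:\quad D(x^iy^{j-1},y)-D(x^i,y^j).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:product} and its consequence (a),
\begin{equation}\label{eq:defect}
f(u\cdot v)-f(u)\cdot f(v)=D(u,v)\qquad\text{whenever }\deg u+\deg v\leq n.
\end{equation}
By (b), any product of elements of $V$ in $k[F]$ equals their symmetric
product plus terms of smaller degree. Hence, by induction, products of
fewer than $n$ elements of $V$ have zero defect, and so do all polynomials
of degree less than $n$. Moreover, if $u$ and $v$ are non-empty products
with $n$ factors altogether, the defect of $u\cdot v$ is the value of $D$
on the two corresponding symmetric products.

Now take \eqref{eq:bracket} with $u=((x_1\cdot x_2)\cdots)\cdot x_{n-2}$,
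and \eqref{eq:p} with $u=x^{\cdot i}$, $v=y^{\cdot(j-1)}$, $z=y$. By what
was just said, the left-hand sides have the stated defects. On each
right-hand side one term is the operation itself. In view of
\eqref{eq:pzero}, every other term that does not vanish identically has the
form $w\cdot t$, where $w$ is a product of $r\geq1$ of the arguments, and
$t$ is a bracket or a value of $p$ on the remaining $n-r\geq2$ arguments.
Both $w$ and $t$ have zero defect. Since $t$ is primitive,
$\deg w+\deg t\leq r+1<n$, and $w\cdot t$ has zero defect by
\eqref{eq:defect}.
\end{proof}

\subsection{The Poincar\'e lemma}

In the next statement one may think of $\beta$ as a closed polynomial
2-form on $V$, and of the component of $D$ of bidegree $(n-1,1)$ as its
primitive that vanishes on the Euler vector field.

\begin{lemma}\label{lem:poincare}
Let $n\geq2$. Let $\beta\colon k[V]_{n-2}\otimes V\otimes V\to V'$ be a
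linear map which is skew-symmetric in the last two arguments and, if
$n\geq3$, satisfies
\begin{equation}\label{eq:closed}
\beta(\nu x;y,z)+\beta(\nu y;z,x)+\beta(\nu z;x,y)=0,\qquad\nu\in k[V]_{n-3}.
\end{equation}
Let $\varphi\colon k[V]_i\otimes k[V]_j\to V'$ be arbitrary linear maps,
for $i\geq1$, $j\geq2$, $i+j=n$. Then there is exactly one family of linear
maps $D\colon k[V]_i\otimes k[V]_j\to V'$, for $i,j\geq1$, $i+j=n$, such
that
\begin{align}
D(x^{n-1},x)&=0,\label{eq:D1}\\
D(\mu z,y)-D(\mu y,z)&=\beta(\mu;y,z),\label{eq:D2}\\
D(x^iy^{j-1},y)-D(x^i,y^j)&=\varphi(x^i;y^j).\label{eq:D3}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:D3} merely defines the components with $j\geq2$ in terms
of the component with $j=1$, so we need only find the latter. Linearizing
\eqref{eq:D1} gives $D(x^{n-1},y)+(n-1)D(x^{n-2}y,x)=0$. Together with
\eqref{eq:D2} for $\mu=x^{n-2}$, $z=x$, this forces
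\begin{equation}\label{eq:homotopy}
D(x^{n-1},y)=\frac{n-1}{n}\,\beta(x^{n-2};y,x).
\end{equation}
Conversely, define $D$ by \eqref{eq:homotopy}. Then \eqref{eq:D1} holds by
skew-symmetry, and linearization in $x$ gives
\[
n\,D(x^{n-2}z,y)=\beta(x^{n-2};y,z)+(n-2)\,\beta(x^{n-3}z;y,x),
\]
the last term being absent for $n=2$. Subtract the same equation with $y$
and $z$ exchanged. By \eqref{eq:closed},
$\beta(x^{n-3}z;y,x)-\beta(x^{n-3}y;z,x)=\beta(x^{n-2};y,z)$, so the
right-hand side becomes $\bigl(2+(n-2)\bigr)\beta(x^{n-2};y,z)$. This is
\eqref{eq:D2}.
\end{proof}

\subsection{The equivalence of categories}

\begin{theorem}\label{thm:main}
The functor $W\mapsto\Prim W$, with the Shestakov--Umirbaev operations, is
an equivalence from the category of irreducible bialgebras to the category
of Sabinin algebras. Consequently, so is the functor $F\mapsto\Prim k[F]$
from the category of formal loops.
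\end{theorem}

\begin{proof}
By Proposition~\ref{prop:normal} it is enough to consider bialgebras $k[F]$
with $F$ normal.

(1) \emph{The functor is faithful}, since by the same proposition an
irreducible bialgebra is spanned by the powers of its primitive elements.

(2) \emph{The functor is full.} Let $F$ and $G$ be normal, and let
$f\colon\Prim k[F]\to\Prim k[G]$ be a morphism of Sabinin algebras. The map
$D=fF-G(f\otimes f)$ vanishes when either argument is $1$. Suppose that
$D\neq0$, and let $n\geq2$ be the least degree in which it does not vanish.
In this degree $D$ satisfies \eqref{eq:D1}, by normality. All the
operations have zero defect, so by Lemma~\ref{lem:top} it also satisfies
\eqref{eq:D2} and \eqref{eq:D3} with $\beta=0$ and $\varphi=0$. The
uniqueness in Lemma~\ref{lem:poincare} shows that it vanishes in degree
$n$, a contradiction. Thus $D=0$, and by \eqref{eq:product} the map
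$f\colon k[F]\to k[G]$ is a homomorphism of bialgebras.

(3) \emph{The functor is essentially surjective.} Let $V$ be a Sabinin
algebra. We construct normal formal loops $F^{(n)}$ on $V$ such that the
operations of weight at most $n$ in $\Prim k[F^{(n)}]$ are those of $V$.
There are no operations of weight $1$, and we start with
$F^{(1)}=\bx+\by$.

Given $F^{(n-1)}$, Proposition~\ref{prop:sabinin} provides a second Sabinin
algebra structure on $V$, which agrees with the given one in weights less
than $n$. Let $\beta$ and $\varphi$ be the given bracket and multioperator
of weight $n$ minus those of the second structure. Write the identities
(S1)--(S3) in $n$ variables for both structures and subtract. The composite
terms involve only weights less than $n$, so they cancel. Then (S1) says
that $\beta$ is skew-symmetric in its last two arguments, (S2) says that it
is symmetric in the first $n-2$, and (S3) becomes \eqref{eq:closed}.

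Let $D$ be given by Lemma~\ref{lem:poincare}, extended by zero to all other
bidegrees, and put $F^{(n)}=F^{(n-1)}+D$. This is a formal loop, and it is
normal by \eqref{eq:D1}. Apply Lemma~\ref{lem:top} to $F^{(n)}$,
$F^{(n-1)}$ and $f=\Id$. The operations of weight less than $n$ have not
changed, and those of weight $n$ have increased by $\beta$ and $\varphi$,
as required.

Finally, let $F$ be the formal loop that agrees with $F^{(n)}$ in degrees
at most $n$, for every $n$. By Lemma~\ref{lem:top}, $F$ and $F^{(n)}$ have
the same operations of weight at most $n$. Hence $\Prim k[F]=V$ as Sabinin
algebras.
\end{proof}

Step (3), together with step (2) for $f=\Id$, gives a more rigid statement.

\begin{corollary}\label{cor:normal}
On any vector space, Sabinin algebra structures are in bijection with
normal formal loops.
\end{corollary}

\begin{remark}
Take a Lie algebra, with $\langle\,;y,z\rangle=-[y,z]$ and all other
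operations zero. Formula \eqref{eq:homotopy} gives
$F^{(2)}=\bx+\by+\frac12[\bx,\by]$. At the next step
$\beta(x;y,z)=-\frac14[x,[y,z]]$ and $\varphi(x;y^2)=-\frac14[y,[y,x]]$,
and the correction is
$\frac1{12}[\bx,[\bx,\by]]+\frac1{12}[\by,[\by,\bx]]$, the cubic term of
the Baker--Campbell--Hausdorff series.
\end{remark}

\subsection{Enveloping algebras}

For a Sabinin algebra $V$ let $U(V)=k[F]$, where $F$ is the corresponding
normal loop. By construction $U(V)$ is $k[V]$ as a coalgebra, and by (b)
its associated graded algebra is the symmetric algebra of $V$. This is the
Poincar\'e--Birkhoff--Witt theorem. The universal property follows with the
help of the loop $\bx+\by+\bx*\by$ considered in \cite[Section 6]{MP10}.

\begin{corollary}
Let $(A,*)$ be a unital algebra, and let $f\colon V\to A$ be a linear map
that takes the operations of $V$ to the Shestakov--Umirbaev polynomials
evaluated in $A$. Then $f$ extends uniquely to a homomorphism of unital
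algebras $U(V)\to A$.
\end{corollary}

\begin{proof}
Define a formal loop on the space $A$ by
$G(\mu,\nu)=\pi(\mu)\epsilon(\nu)+\epsilon(\mu)\pi(\nu)+\pi(\mu)*\pi(\nu)$.
The map $k[G]\to A$, $\mu\mapsto\epsilon(\mu)1_A+\pi(\mu)$, is a
homomorphism of unital algebras and is the identity on $\Prim k[G]=A$. So
$f$ is a morphism of Sabinin algebras $V\to\Prim k[G]$. Extend it to
$U(V)\to k[G]$ by Theorem~\ref{thm:main} and compose. The extension is
unique because $V$ generates $U(V)$.
\end{proof}

\section{Comparison with the operations of Mikheev and Sabinin}\label{sec:MS}

Nothing in this section is needed for Theorem~\ref{thm:main}. The formal
version of the geometric constructions is that of \cite[Section 5]{MP10},
and the proof of Theorem~\ref{thm:brackets} is a condensed form of the one
given there.

\subsection{The brackets}

A \emph{formal vector field} is a linear map $A\colon k[V]\to V$. It
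differentiates linear maps defined on $k[V]$ by precomposition with
$\widehat A(\mu)=\sum\mu_{(1)}A(\mu_{(2)})$, and the Lie bracket of two
fields is $[A,B]=B\widehat A-A\widehat B$.

A formal loop $F$ gives the \emph{adapted} fields $y^*(\mu)=F(\mu,y)$ for
$y\in V$. Setting $\nu=y$ in \eqref{eq:product} we get
$\mu\cdot y=\sum\mu_{(1)}F(\mu_{(2)},y)$, that is, $\widehat{y^*}=R_y$.
By induction on the degree, every field can be written uniquely as
\[
g^*(\mu)=\sum F\bigl(\mu_{(1)},g(\mu_{(2)})\bigr)
\]
with $g\colon k[V]\to V$ linear. The map $g$ lists the components of the
field in the adapted frame, and $g^*(1)=g(1)$. The \emph{canonical
connection} of $F$ makes the adapted fields parallel, so it acts by
differentiating components: $\nabla_A\,g^*=(g\widehat A)^*$. Its torsion
satisfies $T(y^*,z^*)=-[y^*,z^*]$, and the Mikheev--Sabinin brackets are
the vectors $\nabla_{x_1^*}\cdots\nabla_{x_m^*}T(y^*,z^*)(1)$.

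\begin{theorem}\label{thm:brackets}
The Mikheev--Sabinin brackets of $F$ are the brackets of $\Prim k[F]$.
\end{theorem}

\begin{proof}
Put $g(\mu)=\langle\mu;y,z\rangle$. By \eqref{eq:bracket},
\[
T(y^*,z^*)(\mu)=y^*(\mu\cdot z)-z^*(\mu\cdot y)
=\pi\bigl((\mu\cdot z)\cdot y-(\mu\cdot y)\cdot z\bigr)=g^*(\mu).
\]
Therefore
$\nabla_{x_1^*}\cdots\nabla_{x_m^*}T(y^*,z^*)=(gR_{x_m}\cdots R_{x_1})^*$,
and the value of this field at $1$ is $\langle x_1,\dots,x_m;y,z\rangle$.
\end{proof}

\subsection{The multioperators}

Mikheev and Sabinin write a normal loop as
$F(\bx,\by)=G(\bx,\by+\psi(\bx,\by))$, where $G$ is the right alternative
loop with the same canonical connection. Their multioperator consists of
the homogeneous components of $\psi$. The following example shows that it
differs from $\Phi$, even if the components are rescaled.

Let $G$ be the Baker--Campbell--Hausdorff series of a Lie algebra $\g$, so
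that $k[G]$ is the classical enveloping algebra $U(\g)$. Let
$\psi=\psi(x,y)\in\g$ be linear in $x$ and quadratic in $y$, and define $F$
by the formula above. The loops $F$ and $G$ have the same terms linear in
$\by$. So $F$ is normal, its Mikheev--Sabinin multioperator is $\psi$, and
this multioperator has no component of bidegree $(1,3)$.

For the rest of the example let juxtaposition denote the product of
$U(\g)$. In $k[F]$ we have $\mu\cdot y=\mu y$ for $y\in\g$, and
$e^{sx}\cdot e^{ty}=e^{sx}e^{ty+st^2\psi}$. The coefficients of $st^2$ and
$st^3$ give
\[
x\cdot y^2=xy^2+2\psi,\qquad x\cdot y^3=xy^3+3(y\psi+\psi y).
\]
From \eqref{eq:p} we find first $p(x,y,y)=-2\psi$, and then
\[
\Phi(x;y^3)=(x\cdot y^2)\cdot y-x\cdot y^3-2\,y\cdot p(x,y,y)=[y,\psi(x,y)].
\]
This is non-zero as soon as $[a,b]\neq0$ and $\psi(a,a)=b$ for some
$a,b\in\g$.

\end{document}
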